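\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sch}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Farb}{F}
\DeclareMathOperator{\End}{End}
\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Fr}[1]{\mathfrak{#1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{\textbf{Optimal exponents for divisibility functions of linear groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We attach an integer $\delta(G)\leq \dim G$ to each linear algebraic group $G$. When $G$ is not virtually nilpotent, we show that its finitely generated subgroups have residual finiteness growth $\Farb_\Gamma(n)\preceq n^{\delta(G)}$. We prove that this exponent is optimal for every such $G$ in characteristic zero, and for reductive $G$ over every algebraically closed field other than $\overline{\F}_p$. In particular, $n^{m^2-1}$ is the sharp bound for $\GL(m,K)$ in all characteristics. At the other extreme, the least growth of a linear group that is not virtually nilpotent is $n$, up to logarithmic factors. Finally, with no linearity assumption, polylogarithmic growth of $\Farb_\Gamma$ forces $\Gamma$ to be virtually nilpotent.
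\end{abstract}

%-----------------------------------------------------------
\section{Introduction}

Let $\Gamma$ be a residually finite group with a finite generating set $X$. The \emph{normal divisibility function} $\D_\Gamma$ assigns to a non-trivial element the least order of a finite quotient in which that element survives. Following Bou-Rabee \cite{B10}, one measures its growth by
\[ \Farb_{\Gamma}(n)=\max\{\D_\Gamma(\gamma) : \gamma\neq 1,\ \norm{\gamma}_X\leq n\}. \]

Bou-Rabee and McReynolds \cite[Theorem 1.1]{BM15} proved that $\Farb_\Gamma$ is polynomially bounded when $\Gamma<\GL(m,K)$, with an exponent that depends on the field. The best general bounds are due to Franz \cite[Theorems 1.1 and 1.3]{Fr}. He obtained $(n\log n)^{m^2-1}$ for subgroups of $\GL(m,K)$, and $(n\log n)^{\dim G}$ for subgroups of $G(K)$ when $G$ is defined over $\Z$. He removed the logarithm when $K$ has characteristic zero or is purely transcendental over a finite field. Matching lower bounds are known for Chevalley groups of rank at least two \cite{BK12,Fr}, and further upper bounds for minimax groups are given in \cite{DM2}. Der\'e, Ferov and Pengitore \cite[\S 3.3]{DFP} ask for bounds on $\Farb_\Gamma$ in terms of the Zariski closure of $\Gamma$. We determine the best exponent in such an upper bound, for every Zariski closure in characteristic zero.

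Let $G$ be a linear algebraic group over an algebraically closed field $k$, not necessarily connected. For $d\geq 0$, let $N_d(G)$ be the intersection of all closed normal subgroups $N$ such that $G/N$ is virtually nilpotent or $\dim G/N\leq d$. Define
\[ \delta(G)=\min\{d : N_d(G)\text{ is finite}\}. \]
Then $\delta(G)\leq\dim G$, and $\delta(G)=0$ exactly when $G$ is virtually nilpotent. For example, $\delta(\GL(m,k))=m^2-1$, and $(\C^3)^r\rtimes\SL(3,\C)$ has $\delta=11$ for every $r\geq1$.

\begin{thm}\label{Upper}
Suppose that $G$ is not virtually nilpotent. Then $\Farb_\Gamma(n)\preceq n^{\delta(G)}$ for every finitely generated subgroup $\Gamma<G$.
\end{thm}

Our main result is that this exponent cannot be lowered.

\begin{thm}\label{Optimal}
Suppose that $G$ is not virtually nilpotent. If $k$ has characteristic zero, then for every $\epsilon>0$ there is a finitely generated, Zariski dense $\Gamma<G$ with
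\[ n^{\delta(G)-\epsilon}\preceq\Farb_\Gamma(n)\preceq n^{\delta(G)}. \]
There is a finitely generated, Zariski dense $\Gamma<G$ with $\Farb_\Gamma(n)\approx n^{\delta(G)}$ in each of the following cases:
\begin{itemize}
\item[(i)] $G^\circ$ is reductive and $k$ is not algebraic over a finite field;
\item[(ii)] $k$ has characteristic zero and $G^\circ$ has no non-trivial characters;
\item[(iii)] $k$ has characteristic zero and the Riemann hypothesis for Dedekind zeta functions (GRH) holds.
\end{itemize}
\end{thm}

Theorem \ref{Upper} refines the specialization method of \cite{BM15,Fr}, and its proof is short. The work lies in Theorem \ref{Optimal}. As in \cite{B10,BK12,Pe}, the test elements are highly divisible powers of distorted unipotent elements. The difficulty is that a finite quotient of $\Gamma$ need not come from an algebraic quotient of $G$, and that $G$ need not be defined over a number field. We pass to an ultraproduct of small finite quotients and extract from it an algebraic quotient of small dimension. In Section \ref{Final} we show that the first assertion of Theorem \ref{Optimal} fails in positive characteristic, and we relate the loss of $\epsilon$ to Artin's primitive root conjecture. For virtually nilpotent groups, which we exclude, Der\'e, Matthys and Vandeputte \cite{DMV} have shown that $\Farb_\Gamma$ is a power of $\log n$, with an exponent determined by Lie algebra data.

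\begin{cor}\label{GLm}
Let $m\geq2$ and let $K$ be any field. Every finitely generated $\Gamma<\GL(m,K)$ satisfies $\Farb_\Gamma(n)\preceq n^{m^2-1}$. Unless $K$ is algebraic over a finite field, some such $\Gamma$ satisfies $\Farb_\Gamma(n)\approx n^{m^2-1}$.
\end{cor}

We next turn to the other extreme. A linear group has polylogarithmic $\Farb_\Gamma$ if and only if it is virtually nilpotent \cite[Theorem 1.1]{BM11}. For minimax groups that are not virtually nilpotent, Der\'e and Matthys \cite{DM2} proved $n\preceq \Farb_\Gamma(n)$. The next theorem gives the width of the gap for all linear groups, and so sharpens the dichotomy of \cite[Corollary 1.2]{BM15}.

\begin{thm}\label{Gap}
If $\Gamma$ is a finitely generated linear group that is not virtually nilpotent, then $n/(\log n)^2\preceq\Farb_\Gamma(n)$. The linear group $\Z\wr\Z$ satisfies $\Farb_{\Z\wr\Z}(n)\preceq n(\log n)^4$.
\end{thm}

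A smaller gap persists without linearity.

\begin{thm}\label{General}
If $\Gamma$ is finitely generated and residually finite, and $\log\Farb_\Gamma(n)=o(\sqrt{\log n})$, then $\Gamma$ is virtually nilpotent.
\end{thm}

In particular, no infinite torsion group has $\Farb_\Gamma(n)\preceq\log n$, which answers \cite[Question 4.1]{BM15} negatively. Theorem \ref{General} also supplies the implication of \cite[Conjecture 1]{DM1} not covered by \cite{DMV}.

\paragraph{Notation and Conventions.} The relation $f\preceq g$ means $f(n)\leq Cg(Cn)$ for some $C$ and all large $n$, and $f\approx g$ means $f\preceq g\preceq f$. If $\Delta<\Gamma$ are finitely generated, then $\Farb_\Delta\preceq\Farb_\Gamma$ for any generating sets \cite[Lemma 1.1]{B10}. Algebraic groups are identified with their $k$--points. The letters $c,C$ denote positive constants that may change from line to line.

%-----------------------------------------------------------
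\section{Some algebraic and arithmetic preparation}

We need three lemmas. The first, on specializing rings, is used for the upper bound.

\begin{lemma}\label{Special}
Let $Y$ be a finite subset of a field and let $R$ be the ring it generates. There is a constant $C$ with the following property. Suppose that $n\geq1$ and that $a\in R-\{0\}$ is the value at $Y$ of an integer polynomial of degree at most $n$ whose coefficients have absolute values summing to at most $e^n$. Then there is a homomorphism $\vp\colon R\to\F_q$ with $q\leq Cn$ and $\vp(a)\neq0$.
\end{lemma}

\begin{proof}
The field of fractions of $R$ has a separating transcendence basis $x=(x_1,\dots,x_s)$ over the prime field. Let $S$ be $\Z[x]$ or $\F_p[x]$, according to the characteristic. The field is generated over the fractions of $S$ by an element $\theta$ whose monic minimal polynomial $P$ lies in $S[y]$. Choose $h\in S-\{0\}$ with $hY\subset S[\theta]$, and put $b=h^na\in S[\theta]$.

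Let $\det b$ be the determinant of multiplication by $b$ on the free $S$--module $S[\theta]$, and set $f=h\det b\neq0$. The matrix of $b$ is a signed sum of at most $e^n$ products of $n$ matrices from a fixed finite set. Hence $\deg f=O(n)$, and in characteristic zero the coefficients of $f$ have size $e^{O(n)}$. By Cayley--Hamilton, $b$ divides $\det b$ in $S[\theta]$. Thus a homomorphism $S[\theta]\to\F_q$ that does not kill $f$ extends to $S[\theta][1/h]\supset R$ and does not kill $a$.

Let $P_1$ be an absolutely irreducible factor of $P$, monic in $y$, with coefficients in a finite extension $k_0$ of the prime field. In positive characteristic, call $q$ admissible if it is a power of $\abs{k_0}$. In characteristic zero, call $q$ admissible if it is a prime that splits completely in $k_0$. For large admissible $q$, the polynomial $P_1$ defines an absolutely irreducible hypersurface over $\F_q$; in characteristic zero this is the Bertini--Noether theorem. By Lang--Weil \cite{LW}, the hypersurface has $q^s+O(q^{s-1/2})$ points. Therefore at least $cq^s$ points of $\F_q^s$ lift to homomorphisms $S[\theta]\to\F_q$.

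Fix a large constant $B$. There is an admissible $q$ with $Bn<q=O(Bn)$ such that $f$ is non-zero in $\F_q[x]$. This is clear in positive characteristic. In characteristic zero, Chebotarev's theorem shows that the product of the admissible primes in $(Bn,2Bn]$ is at least $e^{cBn}$, which exceeds every coefficient of $f$ in absolute value. Now $f$ has at most $(\deg f)q^{s-1}$ zeros in $\F_q^s$. This is less than $cq^s$ if $B$ is large enough.
\end{proof}

The second lemma replaces an abstract homomorphism of Lie algebras by a linear one, with no increase in dimension. Here $K$ and $E$ are unrelated fields.

\begin{lemma}\label{Abstract}
Let $\Fr u$ be a finite dimensional Lie algebra over a finitely generated field $K\supset\Q$, and let $\Fr q$ be a Lie algebra of dimension $j$ over a field $E\supset\Q$. Let a group $\Omega$ act on both by automorphisms, linearly over $K$ and $E$ respectively. Assume that $\Fr u$ is completely reducible and that $\Fr a\subset\Fr u$ is an absolutely irreducible submodule. Suppose that $\phi\colon\Fr u\to\Fr q$ is an equivariant homomorphism of Lie algebras over $\Q$ with $\phi(\Fr a)\neq0$.

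Then $\Fr u\otimes_K\overline K$ has an invariant ideal $\Fr i$ of codimension at most $j$ that does not contain $\Fr a$. It can be chosen so that every element of $\Z[\Omega]$ annihilating $\Fr q$ annihilates the quotient by $\Fr i$.
\end{lemma}

\begin{proof}
The conditions on $\Fr i$ define a locally closed subset, defined over $K$, of a union of Grassmannians. By the Nullstellensatz, it suffices to find $\Fr i$ over some extension $K'$ of $K$.

The ring $B=K\otimes_\Q E$ is Noetherian, and $\Fr v=\Fr u\otimes_\Q E$ is a Lie algebra over $B$, finitely generated as a module, on which $\Omega$ acts $B$--linearly. Let $I$ be the kernel of the $E$--linear extension $\Fr v\to\Fr q$ of $\phi$. Let $I^+=BI$, and let $I^-$ be the largest $B$--submodule of $I$. Both are invariant ideals. Since $[I^+,\Fr v]=[I,\Fr v]$ is a $B$--submodule of $I$, we have
\begin{equation}\label{central}
[I^+,\Fr v]\subset I^-.
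\end{equation}
For the same reason, $\theta\Fr v\subset I^-$ whenever $\theta\in\Z[\Omega]$ annihilates $\Fr q$.

Choose $v\in\Fr a$ outside $I$. Put $J=I^+$ if $v\notin I^+$, and $J=I^-$ otherwise. By Krull's intersection theorem, $v\notin J+\Fr m^s\Fr v$ for some maximal ideal $\Fr m$ of $B$ and some $s$. In an Artinian local $\Q$--algebra, every maximal subfield maps onto the residue field. Choose such a subfield $K'$ of $B/\Fr m^s$ containing $K$, and set $\Fr u'=\Fr u\otimes_KK'$. We obtain equivariant $K'$--linear homomorphisms
\[ \Fr u'\longrightarrow \Fr v/(J+\Fr m^s\Fr v),\qquad \Fr u'\longrightarrow \Fr v/(I^++\Fr m^s\Fr v). \]
Call their kernels $\Fr j\subset\Fr j^+$. Then $v\notin\Fr j$, and $\theta\Fr u'\subset\Fr j$ for $\theta$ as above. The $K'$--dimension of a $B/\Fr m^s$--module is its length, which is at most its $E$--dimension. So
\begin{equation}\label{codim}
\dim_{K'}\Fr u'/\Fr j^+\leq\dim_E\Fr v/I^+\leq j-\dim_E I^+/I.
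\end{equation}
If $v\notin\Fr j^+$, take $\Fr i=\Fr j^+$.

Suppose instead that $v\in\Fr j^+$. Then $\Fr j\neq\Fr j^+$, so $v\in I^+$, and $\Fr a\subset I^+$ by irreducibility. We claim that $\dim_EI^+/I\geq a$, where $a=\dim_K\Fr a$. If not, then $a\geq2$, and by the Amitsur--Levitzki theorem \cite{AL} all values on $\Omega$ of the standard polynomial of degree $2a-2$ annihilate $I^+/I$. The images of these operators on $\Fr a$ therefore sum to a $K[\Omega]$--submodule contained in $I$. This submodule is non-zero, because $\Omega$ spans $\End_K(\Fr a)$, which satisfies no polynomial identity of degree less than $2a$. Hence $\Fr a\subset I$, a contradiction.

Finally, $\Fr a\otimes K'$ is irreducible, lies in $\Fr j^+$, and meets $\Fr j$ trivially. Complete reducibility persists under field extension in characteristic zero, so $\Fr a\otimes K'$ has an invariant complement $\Fr i\supset\Fr j$ in $\Fr j^+$. By (\ref{central}) we have $[\Fr j^+,\Fr u']\subset\Fr j$, so $\Fr i$ is an ideal. By (\ref{codim}) and the claim, its codimension is at most $j$.
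\end{proof}

The third lemma counts primes modulo which a fixed group of units is small. Its two parts follow arguments of Gupta--Murty \cite{GM} and Hooley \cite{Ho}. Let $\Sigma$ be a set of $r$ primes that includes $2,3,5$. For a prime $p\notin\Sigma$, let $e_p$ be the order of the image of $\Z[1/\Sigma]^\times$ in $\F_p^\times$.

\begin{lemma}\label{Primes}
Fix $d\geq1$. The number of primes $p\notin\Sigma$ with $pe_p^{d-1}\leq t^d$ is $O(t^{1+1/r})$. If GRH holds and $r\geq7d$, it is $O(t/\log t)$.
\end{lemma}

\begin{proof}
These primes satisfy $e_p\leq t$. If $p$ is any prime with $e_p\leq t$, then by the pigeonhole principle $p$ divides the numerator of $\prod_{\ell\in\Sigma}\ell^{a_\ell}-1$ for some integers $\abs{a_\ell}\leq t^{1/r}$, not all zero. There are $O(t)$ such numerators, and each has $O(t^{1/r})$ prime factors. This proves the first assertion.

Put $\eta=1/(7d)$. By the same count, only $O(t^{1-\eta^2})$ primes have $e_p\leq t^{1-\eta}$. For the remaining primes in question, the index $f=(p-1)/e_p$ satisfies $f\leq(t/e_p)^d\leq t^{1/7}$, and $p\leq2ft$. Also $p$ splits completely in the Galois field $\Q(\zeta_f,2^{1/f},3^{1/f},5^{1/f})$, which has degree $\nu\geq f^3$ and root discriminant $\rho\leq 30f^4$. Under GRH, the number of completely split primes up to $x$ is $\operatorname{Li}(x)/\nu+O(\sqrt x\log(\rho x))$ \cite[Th\'eor\`eme 4]{Se81}. So the number of remaining primes is at most
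\[ C\sum_{f\leq t^{1/7}}\left(\frac{t}{f^2\log t}+\sqrt{ft}\,\log t\right)=O\left(\frac t{\log t}\right).\qedhere \]
\end{proof}

%-----------------------------------------------------------
\section{Proof of Theorem \ref{Upper}}

We first prove the bound with exponent $\dim G$, by specializing the equations of $G$ together with the entries of $\Gamma$. We then apply it to quotients of $G$.

\begin{proof}[Proof of Theorem \ref{Upper}]
Embed $G$ in some $\SL(m,k)$ and put $d=\dim G$. By Noether normalization, there are polynomials $z_1,\dots,z_d$ in the matrix entries, and polynomials $P_{ab}$ monic in their last variable, such that
\begin{equation}\label{noether}
P_{ab}(z_1(g),\dots,z_d(g),g_{ab})=0\qquad(g\in G,\ 1\leq a,b\leq m).
\end{equation}
Let $Y$ consist of the coefficients of all these polynomials and the entries of a finite symmetric generating set of $\Gamma$. Suppose that $\gamma\neq1$ has length at most $n$. A non-zero entry of $\gamma-1$ is a signed sum of at most $m^n+1$ monomials in $Y$ of degree at most $n$. Lemma \ref{Special} gives a homomorphism $\Gamma\to\SL(m,\F_q)$ with $q\leq Cn$ in which $\gamma$ survives. Each matrix in its image satisfies the reductions of (\ref{noether}), so the image has order at most $q^d\prod_{a,b}\deg P_{ab}$. Thus $\Farb_\Gamma(n)\preceq n^{\dim G}$.

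By Noetherianity, the finite group $N_{\delta(G)}(G)$ is the intersection of finitely many of the subgroups $N$ in its definition. For each of them, the image of $\Gamma$ in $G/N$ has residual finiteness growth $\preceq n^{\delta(G)}$. This follows from the first paragraph if $\dim G/N\leq\delta(G)$. If $G/N$ is virtually nilpotent, it follows from the polylogarithmic bound of \cite[Theorem 1.1]{BM11}, since $\delta(G)\geq1$. All but finitely many elements of $\Gamma$ survive in one of these images, and the theorem follows.
\end{proof}

%-----------------------------------------------------------
\section{Proof of Theorem \ref{Optimal}}

Only the lower bounds need proof, and these pass to finitely generated overgroups. We may therefore ignore Zariski density. Indeed, in all the cases considered, $G^\circ$ is generated by finitely many connected one dimensional subgroups that contain elements of infinite order, so $G$ has a finitely generated dense subgroup.

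Put $d=\delta(G)\geq1$. The group $N_{d-1}(G)$ has positive dimension. Let $A$ be minimal among the non-trivial closed connected normal subgroups of $G$ that it contains. Then $A$ is semisimple, unipotent, or a torus. A normal torus is central in $G^\circ$ and has finite intersection with $[G^\circ,G^\circ]$, whereas $A$ dies in the virtually abelian group $G/[G^\circ,G^\circ]$. So $A$ is not a torus. In each of the two remaining cases we find short elements of $A$ that die in all small finite quotients.

\subsection*{Case 1. $A$ is semisimple}

Here $k$ may have any characteristic, provided it is not algebraic over a finite field. In characteristic zero put $\tau=2$ and $R=\Z[1/2]$. In characteristic $p$ choose a transcendental $\tau\in k$ and put $R=\F_p[\tau^{\pm1}]$. Let $H$ be a simply connected, almost simple Chevalley group. For a root $\alpha$ we use the usual elements $x_\alpha(a)$ and $h_\alpha(\tau)$; conjugation by the latter sends $x_\alpha(a)$ to $x_\alpha(\tau^2a)$. As $R$ is Euclidean, $H(R)$ is generated by its root subgroups, and hence by the finitely many elements $x_\alpha(1)$, $x_\alpha(\tau)$, $h_\alpha(\tau)$.

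The following is the argument of \cite{BK12,Fr}, arranged to include rank one.

\begin{lemma}\label{Chevalley}
Fix a root $\alpha$. For each $t\geq4$ there is $M\in R-\{0\}$ such that $x_\alpha(M)$ has length $O(t)$ in $H(R)$ and $\D_{H(R)}(x_\alpha(M))\geq ct^{\dim H}$.
\end{lemma}

\begin{proof}
By Serre \cite{Se70} in rank one and Matsumoto \cite{Ma} in higher rank, every finite index subgroup of $H(R)$ contains a principal congruence subgroup. So a finite quotient $Q$ of $H(R)$ is a continuous quotient of $\prod_{\Fr p}H(R_{\Fr p})$, where $R_{\Fr p}$ is the completion at a maximal ideal. If $q=\abs{R/\Fr p}\geq4$, then $H(R_{\Fr p})$ is perfect, and modulo a prosolvable normal subgroup it is a finite simple group of order at least $cq^{\dim H}$. Each of its non-trivial finite quotients has at least this order. We may take $c\leq1$.

Suppose that $\abs Q<ct^{\dim H}$. Then the factors with $q>t$ die in $Q$. Let $R_0$ be the subring generated by $\tau^{\pm2}$, and let $I$ be the set of $a\in R_0$ such that $x_\alpha(a)$ dies in $Q$. This is an ideal of $R_0$ of index at most $t^{\dim H}$, and all its prime divisors have index at most $t$. Hence $I$ contains the product, over the primes $\Fr p_0\subset R_0$ of index at most $t$, of the highest power of $\Fr p_0$ of index at most $t^{\dim H}$.

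There are $O(t/\log t)$ such primes, so the product has index $e^{O(t)}$. It therefore has a generator $M$, independent of $Q$, that is a polynomial in $\tau^2$ of degree $O(t)$ with bounded integer coefficients. Horner's rule writes $x_\alpha(M)$ as a word of length $O(t)$ in $x_\alpha(1)$ and $h_\alpha(\tau)$.
\end{proof}

With $H=\SL(m)$, this lemma and Theorem \ref{Upper} prove Corollary \ref{GLm}.

The quotient of $G$ by the centralizer of $A$ has dimension $\dim A$ and does not kill $A$. Hence $\dim A\geq d$. By minimality, the almost simple factors $A_1,\dots,A_s$ of $A$ are conjugate, say $A_i=g_iA_1g_i^{-1}$ with $g_i\in G$. Let $H\to A_1$ be the simply connected cover, let $\Gamma_1$ be the image of $H(R)$, and put $\Gamma=\langle\Gamma_1,g_1,\dots,g_s\rangle$. With $M$ as in Lemma \ref{Chevalley}, let $\gamma\in\Gamma_1$ be the image of
\[ [h_\alpha(\tau),x_\alpha(M)]=x_\alpha((\tau^2-1)M). \]
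It is non-trivial and has length $O(t)$.

Suppose that $\gamma$ survives in a finite quotient $Q$ of $\Gamma$, and let $Q_i$ be the image of $g_i\Gamma_1g_i^{-1}$, where $g_1=1$. Then $x_\alpha(M)$ survives in $Q_1/Z(Q_1)$. The $Q_i$ are isomorphic and commute with one another, so their product maps onto $\prod_i Q_i/Z(Q_i)$. Thus $\abs Q\geq(ct^{\dim H})^s\geq c^st^d$, and $n^d\preceq\Farb_\Gamma(n)$. This settles Case 1, and with it part (i) of the theorem.

\subsection*{Case 2. $A$ is unipotent}

Now $k$ has characteristic zero. By Mostow's theorem \cite{Mo}, $G=U\rtimes L$, where $U$ is the unipotent radical and all rational representations of $L$ are completely reducible. Let $\Fr a\subset\Fr u$ be the Lie algebras of $A\subset U$. By minimality, $\Fr a$ is central in $\Fr u$ and is an irreducible $L$--module.

\begin{lemma}\label{Distort}
There are $u\in A-\{1\}$ and a finitely generated subgroup of $G$ containing $u$ in which $\norm{u^M}=O(\log M)$ for $M\geq2$.
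\end{lemma}

\begin{proof}
Write $\Fr u=\Fr u^{L^\circ}\oplus\Fr n$, where $\Fr n$ is the sum of the non-trivial irreducible $L^\circ$--submodules. Since $[\Fr u^{L^\circ},\Fr n]\subset\Fr n$, the subalgebra $\Fr u_*$ generated by $\Fr n$ is an $L$--invariant ideal. The group $(U/\exp\Fr u_*)\rtimes(L/L^\circ)$ is a virtually nilpotent quotient of $G$, so $\Fr a\subset\Fr u_*$.

The space $\Fr n$ is spanned by vectors that have a non-zero weight for some torus of $L^\circ$. So a non-zero $v\in\Fr a$ is a sum of iterated brackets of finitely many such vectors $v_i$. Put $y_i=\exp v_i$ and choose $g_i\in L^\circ$ with $g_iy_ig_i^{-1}=y_i^2$. By the Mal'cev correspondence, after multiplying $v$ by a positive integer we have $u=\exp v\in\langle y_1,y_2,\dots\rangle$.

In a finitely generated nilpotent group, each element of length at most $\ell$, where $\ell\geq2$, is a product of boundedly many powers of the generators, with exponents $\ell^{O(1)}$. To see this, induct on the class. The error left by the inductive hypothesis lies in the last term of the lower central series, where it has length $\ell^{O(1)}$ because subgroups are at most polynomially distorted. In that term we have $[y_{i_1},y_{i_2},\dots]^b=[y_{i_1}^b,y_{i_2},\dots]$, which completes the induction.

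Apply this to $u^M$. Each $y_i^b$ has length $O(\log(2+\abs b))$ in $\langle y_i,g_i\rangle$, so the lemma follows.
\end{proof}

Choose an isogeny $\widetilde L=T\times H_1\times\dots\times H_s\to L^\circ$, where $T$ is a torus and the $H_l$ are simply connected and almost simple. Give these groups their split forms over $\Z$. Fix $\Sigma$ as in Lemma \ref{Primes}, and put $R=\Z[1/\Sigma]$ and $\Delta=\widetilde L(R)$. The group $\Delta$ is finitely generated and Zariski dense in $\widetilde L$. For $p\notin\Sigma$ define
\[ \kappa_p=\begin{cases} p^d, & T=1,\\ pe_p^{d-1}, & T\neq1.\end{cases} \]
The next lemma is the heart of the proof.

\begin{lemma}\label{Key}
There are a finitely generated $\Gamma<G$ containing $u$, and constants $c>0$ and $p_0>\max\Sigma$, with the following property. If $Q$ is a finite quotient of $\Gamma$ and a prime $p\geq p_0$ divides the order of the image of $u$, then $\abs Q\geq c\kappa_p$.
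\end{lemma}

\begin{proof}
Choose a finitely generated field $K\subset k$ over which $G$, $U$, $L$, $A$, $u$ and the isogeny are defined, and such that $L(K)$ meets every component of $L$. Then $L(K)$ is Zariski dense in $L$. Write the countable group $G(K)$ as an increasing union of finitely generated groups $\Gamma_i$, each containing $u$ and the image of $\Delta$. If the lemma fails, there are finite quotients $Q_i$ of $\Gamma_i$ and primes $p_i\to\infty$ such that $p_i$ divides the order of $u$ in $Q_i$ and
\begin{equation}\label{small}
\abs{Q_i}/\kappa_{p_i}\longrightarrow0.
\end{equation}
Let $\Lambda_i=\Gamma_i\cap U$. Its image in $Q_i$ is nilpotent and normal. Projection to the Sylow $p_i$--subgroup $P_i$ of that image gives a $\Gamma_i$--equivariant surjection $\pi_i\colon\Lambda_i\to P_i$ with $\pi_i(u)\neq1$. By (\ref{small}), we may pass to a subsequence on which $\abs{P_i}=p_i^j$ for a fixed $j\geq1$.

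\smallskip\noindent\textbf{Step 1: the order of $Q_i$.} In this step $i$ is large and we omit it from the notation. Let $U_1\supset U_2\supset\cdots$ be the lower central series of $U$. The groups $\pi(\Lambda\cap U_\nu)$ form a central series of $P$. Refine each factor $V$ by $V\supset pV\supset p^2V\supset\cdots$, and let $W$ be the direct sum of the resulting factors. Then $W$ is an $\F_p[Q]$--module of dimension $j$ on which $\Lambda$ acts trivially. If $\overline\Delta$ is the image of $\Delta$ in $\GL(W)$, then
\[ \abs Q\geq p^j\abs{\overline\Delta}. \]

Each summand of $W$ is a subquotient of the $\Z[\Delta]$--module $\Fr u$. So $W$ is a module over the image $\mathcal E$ of $\Z[\Delta]$ in $\End(\Fr u)$, a ring that does not depend on $i$. In a suitable basis of $\Fr u$, the representation of the split group $\widetilde L$ is defined over $\Q$, and hence over some ring $\Z[1/m]\supset R$. The projections onto the weight spaces of $T$ lie in $\mathcal E\otimes\Q$, since distinct weights are distinct on $T(R)$. After enlarging $m$, we may assume that $\mathcal E[1/m]$ contains these projections and is a direct summand, as a $\Z[1/m]$--module, of the full matrix ring. For $p\nmid m$, the ring $\mathcal E[1/m]/(p)$ then embeds in the matrix ring over $\F_p$. It follows that $\Delta$ acts on $W$ through its image in $\widetilde L(\F_p)$. It also follows that $W=\bigoplus W_\chi$, where $\chi$ runs over the weights of $T$ on $\Fr u$ and $z\in T(R)$ acts on $W_\chi$ by $\chi(z)$ modulo $p$.

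Let $\Xi=\{\chi:W_\chi\neq0\}$, and let $J$ be the set of $l$ such that $H_l(R)$ acts non-trivially on $W$. There are finitely many possibilities for $\Xi$ and $J$, so we may assume that they do not depend on $i$. Let $b$ be the rank of the group generated by $\Xi$, and put $h=\sum_{l\in J}\dim H_l$.

The image of $T(R)$ in $\overline\Delta$ is the image of $(\Z/e_p)^{\dim T}$ under a fixed integer matrix of rank $b$. By Smith normal form, it has order at least $ce_p^b$. The map $H_l(R)\to H_l(\F_p)$ is onto and its target is quasisimple. So for $l\in J$, the image of $H_l(R)$ has an inner automorphism group of order at least $cp^{\dim H_l}$. Conjugation maps $\overline\Delta$ onto the product of these inner automorphism groups and kills the image of $T(R)$. Hence
\[ \abs Q\geq c\,p^{j+h}e_p^b. \]
Recall that $j\geq1$, that $e_p<p$, and that $b=0$ if $T=1$. If $j+h+b\geq d$, we would get $\abs Q\geq c\kappa_p$, contrary to (\ref{small}). Therefore
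\begin{equation}\label{dimension}
j+h+b\leq d-1.
\end{equation}
Now put
\[ \widetilde L_1=\Big(\bigcap_{\chi\in\Xi}\ker\chi\Big)^\circ\times\prod_{l\notin J}H_l. \]
This is a split connected reductive subgroup of codimension $b+h$ in $\widetilde L$. Its Zariski dense subgroup $\widetilde L_1(R)$ acts trivially on $W$.

\smallskip\noindent\textbf{Step 2: passage to characteristic zero.} For $p_i>j$, the Lazard correspondence makes $P_i$ a Lie ring, from which the group law is recovered by the Baker--Campbell--Hausdorff formula. Normal subgroups become ideals, automorphisms become Lie automorphisms, and on abelian sections addition agrees with the group law; see \cite[Chapter 10]{Kh}. By Step 1, $(g-1)^j$ annihilates the additive group of $P_i$ for each $g\in\widetilde L_1(R)$.

Let $\Fr q$ be the ultraproduct of the Lie rings $P_i$ along a non-principal ultrafilter. It is a module of length $j$ over the ultraproduct of the rings $\Z/p_i^j$. The latter is an Artinian local $\Q$--algebra, so it contains a field $E$ that maps onto its residue field. Thus $\Fr q$ is a nilpotent Lie algebra of dimension $j$ over $E$.

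Each element of $G(K)$ lies in $\Gamma_i$ for all large $i$. Hence $L(K)$ acts on $\Fr q$ by $E$--linear automorphisms, and the $\pi_i$ define an equivariant homomorphism from $U(K)$ to the Baker--Campbell--Hausdorff group of $\Fr q$. By the Mal'cev correspondence \cite[Chapter 10]{Kh}, this is a homomorphism $\phi\colon\Fr u(K)\to\Fr q$ of Lie algebras over $\Q$. By construction $\phi(\log u)\neq0$.

\smallskip\noindent\textbf{Step 3: an algebraic quotient.} Apply Lemma \ref{Abstract} with $\Omega=L(K)$ and extend scalars to $k$. We get an ideal $\Fr i\subset\Fr u$ of codimension at most $j$ that does not contain $\Fr a$. It is $L$--invariant by density. Moreover $(g-1)^j$ annihilates $\Fr u/\Fr i$ for $g\in\widetilde L_1(R)$, and hence for all $g\in\widetilde L_1$. A connected reductive group that acts unipotently acts trivially. So the kernel $L_1$ of the action of $L$ on $\Fr u/\Fr i$ has codimension at most $b+h$. By (\ref{dimension}), the quotient
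\[ (U/\exp\Fr i)\rtimes(L/L_1) \]
of $G$ has dimension at most $d-1$. It does not kill $A$, which contradicts $A\subset N_{d-1}(G)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{Optimal}]
The conclusions of Lemmas \ref{Distort} and \ref{Key} pass to finitely generated overgroups, so one group $\Gamma$ satisfies both. We may assume $c\leq1$. For large $t$, let $\mathcal P$ be the set of primes with $p<p_0$ or $\kappa_p\leq t^d$, and put
\[ M=\prod_{p\in\mathcal P}p^{\lfloor d\log t/\log p\rfloor}. \]
In a quotient of order less than $ct^d$, the order of $u$ is at most $t^d$, and by Lemma \ref{Key} its prime factors lie in $\mathcal P$. So this order divides $M$. As $u^M\neq1$, we obtain
\[ \D_\Gamma(u^M)\geq ct^d,\qquad \norm{u^M}=O(\log M)=O(\abs{\mathcal P}\log t). \]
By Lemma \ref{Primes}, the length is $O(t^{1+1/r}\log t)$. Taking $r=\abs\Sigma$ large gives $n^{d-\epsilon}\preceq\Farb_\Gamma(n)$. In case (ii) we have $T=1$, so $\abs{\mathcal P}=O(t/\log t)$. In case (iii), Lemma \ref{Primes} gives the same estimate for $r\geq7d$. In both cases the length is $O(t)$, and $n^d\preceq\Farb_\Gamma(n)$.
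\end{proof}

%-----------------------------------------------------------
\section{Proof of Theorem \ref{Gap}}

For solvable groups, we find a short polynomial that vanishes in all small cyclic modules and turn it into a group element. Let $S=\Z[x^{\pm1}]$. Call an ideal $I\subset S$ \emph{$N$--small} if $\abs{S/I}$ times the multiplicative order of $x$ modulo $I$ is at most $N$.

\begin{lemma}\label{Pigeon}
For $N\geq2$, some non-zero polynomial of degree $O(N(\log N)^2)$ with coefficients in $\{0,\pm1\}$ lies in every $N$--small ideal.
\end{lemma}

\begin{proof}
For an $N$--small maximal ideal $\Fr m$ of index $q$, put $\ell(\Fr m)=\lfloor\log N/\log q\rfloor$. An ideal containing an $N$--small ideal is $N$--small. So a composition series shows that every $N$--small ideal contains $I_N=\prod\Fr m^{\ell(\Fr m)}$. Since $\Fr m$ is generated by two elements,
\[ \log\abs{S/\Fr m^{\ell(\Fr m)}}\leq\ell(\Fr m)^2\log q\leq(\log N)^2/\log q. \]
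Given $q$ and the order $e$ of $x$, there are at most $e$ choices of $\Fr m$. Given $e$, there are at most $N/e^2$ choices of $q$, as $e\mid q-1$ and $q\leq N/e$. Thus there are $O(N\log N)$ ideals $\Fr m$. At most $N^{2/3}$ of them have $q\leq N^{1/3}$, and each of the others contributes at most $3\log N$. Hence $\log\abs{S/I_N}=O(N(\log N)^2)$. So two distinct polynomials of degree $O(N(\log N)^2)$ with coefficients in $\{0,1\}$ agree modulo $I_N$, and we take their difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap}]
If $\Gamma$ contains a non-abelian free group, then $n^{3/2-\epsilon}\preceq\Farb_\Gamma(n)$ by Bradford--Thom \cite{BT}. Otherwise $\Gamma$ is virtually solvable by the Tits alternative. Passing to a subgroup of finite index, we may assume that $\Gamma<\GL(m,k)$ is upper triangular and that its diagonal entries generate a torsion-free group.

Let $\Lambda_s$ be the group of unipotent elements of $\Gamma$ whose first $s-1$ superdiagonals vanish. The $(i,i+s)$ entry is a homomorphism $\mu_{i,s}\colon\Lambda_s\to k$, and conjugation by $g\in\Gamma$ multiplies it by $g_{ii}/g_{i+s,i+s}$. Since $\Gamma$ is not nilpotent, there is a largest $s$ such that $\Gamma$ acts non-trivially on $\Lambda_s/\Lambda_{s+1}$. Choose $g\in\Gamma$, $u\in\Lambda_s$ and $\mu=\mu_{i,s}$ with $\mu(u)\neq0$ and $\lambda=g_{ii}/g_{i+s,i+s}\neq1$. Then $\lambda$ is not a root of unity, so $\abs\lambda>1$ for some absolute value on the field it generates. Replacing $g$ by a power, we may assume $\abs\lambda\geq2$.

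Let $f=\sum a_\nu x^\nu$ be given by Lemma \ref{Pigeon}. Its leading term dominates at $\lambda$, so $f(\lambda)\neq0$. Define $\partial y=gyg^{-1}y^{-1}$ and put
\[ w=u^{a_0}\,(gu^{a_1}g^{-1})\,(g^2u^{a_2}g^{-2})\cdots,\qquad\gamma=\partial^mw. \]
Then $\norm\gamma=O(N(\log N)^2)$, and $\gamma\neq1$ because $\mu(\gamma)=(\lambda-1)^mf(\lambda)\mu(u)\neq0$.

Let $B<\Lambda_s$ be generated by the elements $g^\nu ug^{-\nu}$, $\nu\in\Z$, and let $\overline B$ be its image in a quotient $Q$ of $\Gamma$ with $\abs Q\leq N$. The abelianization of $\overline B$ is a cyclic module $S/I$, generated by $u$, with $x$ acting as $g$. The order of $x$ modulo $I$ divides the order of $g$ modulo $\overline B$, so $I$ is $N$--small. Hence $f\in I$, and $w$ has the same image in $Q$ as some $w'\in[B,B]\subset\Lambda_{s+1}$. By the choice of $s$, we have $\partial\Lambda_l\subset\Lambda_{l+1}$ for $l>s$. So $\partial^mw'=1$, and $\gamma$ dies in $Q$. Thus $\D_\Gamma(\gamma)>N$, which proves the lower bound.

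Now consider a non-trivial element of length at most $n$ in $\Z\wr\Z=S\rtimes\Z$, with $n$ large. If it survives in $\Z$, then it survives in $\Z/(n+1)$. Otherwise it is a non-zero $f\in S$ with exponents in $[-n,n]$, whose coefficients have absolute values summing to at most $n$.

Put $y=\lceil\sqrt n\log n\rceil$ and $J=\lfloor(\log y)^2\rfloor$. By the Siegel--Walfisz theorem, for each $1\leq j\leq J$ there are at least $y/(2\log y)$ integers $e\in(y,2y]$ with $je+1$ prime. Counting pairs $(j,e)$, we find that at least $y/(2\log y)-y/J\geq y/(3\log y)$ values of $e$ give two or more primes. The cyclotomic polynomials $\Phi_e$ for these values have total degree at least $cy^2/(\log y\log\log y)>2n$. So for one of them, $f$ is non-zero modulo $x^e-1$.

The coefficients of $f$ modulo $x^e-1$ have absolute value at most $n<y^2$. Hence $f$ remains non-zero modulo $(p,x^e-1)$ for one of the two primes $p=je+1$. As $x^e-1$ has $e$ distinct roots in $\F_p$, one of them, $\zeta$, satisfies $f(\zeta)\neq0$. The map $x\mapsto\zeta$ detects $f$ in the group $\F_p\rtimes\langle\zeta\rangle$, of order at most $pe=O(n(\log n)^4)$.
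\end{proof}

In characteristic $p$ the group $\overline B$ above is a $p$--group, so in Lemma \ref{Pigeon} only ideals of $p$--power index are needed. There are then $O(\log N)$ choices of $q$, and for each there are $N^{o(1)}$ choices of $e\mid q-1$, all with $e\leq\sqrt N$. The degree of $f$ drops to $N^{1/2+o(1)}$. Combined with Theorem \ref{Upper}, this gives:

\begin{sch}
If $\Gamma$ is a finitely generated, virtually solvable linear group in positive characteristic that is not virtually nilpotent, then $n^{2-\epsilon}\preceq\Farb_\Gamma(n)$ for all $\epsilon>0$. In particular, $\Farb_{\F_p\wr\Z}(n)=n^{2+o(1)}$.
\end{sch}

For these lamplighter groups, the bounds of Bou-Rabee, Chen and Timashova \cite{BCT} were $n^{3/2}$ and $n^2$.

%-----------------------------------------------------------
\section{Proof of Theorem \ref{General}}

We use Wilson's theorem \cite{Wi}: there is $\beta>0$ such that a finitely generated, residually solvable group with word growth $\preceq\exp(n^\beta)$ is virtually nilpotent. The plan of reducing to this theorem by bounding non-abelian chief factors is also followed in \cite{EMST}, for word growth.

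We first bound the word growth $w(n)$ as in \cite[\S4]{BM15}. The ball of radius $n$ injects into the product of the quotients of order at most $N=\Farb_\Gamma(2n)$. There are $\exp(O((\log N)^2))$ normal subgroups of index at most $N$ \cite[Chapter 2]{LS}. The hypothesis therefore gives $\log w(n)\leq n^{o(1)}$.

Next let $Q$ be a finite quotient of $\Gamma$ that has a non-abelian minimal normal subgroup with trivial centralizer. This subgroup lies in every non-trivial normal subgroup of $Q$. So for non-trivial $a,b\in Q$, some conjugate of $b$ does not commute with $a$. We apply the common multiple construction of \cite{BM11}. Lift each element of $Q$ to an element of $\Gamma$ of length at most $\abs Q$, and list the elements $g^{-1}g'$ for distinct lifts $g,g'$. All of them survive in $Q$, and every quotient of order less than $\abs Q$ kills at least one.

Repeat entries so that the list has $2^s\leq2\abs Q^2$ terms. Replace each consecutive pair $a,b$ by $[a,zbz^{-1}]$, where the lift $z$ is chosen so that this commutator survives in $Q$. After $s$ rounds we have one element of length $O(4^s\abs Q)$ that survives in $Q$ and dies in every smaller quotient. Thus $\Farb_\Gamma(C\abs Q^5)\geq\abs Q$, and the hypothesis bounds $\abs Q$.

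The intersection $\Gamma_0$ of the kernels of all such quotients therefore has finite index. If $M$ is a non-abelian chief factor of any finite quotient of $\Gamma$, then $\Gamma/C_\Gamma(M)$ is a quotient of the above kind, so $\Gamma_0$ centralizes $M$. Hence the image of $\Gamma_0$ in each finite quotient is solvable. So $\Gamma_0$ is residually solvable, and Wilson's theorem applies.\qed

%-----------------------------------------------------------
\section{Final remarks}\label{Final}

The first assertion of Theorem \ref{Optimal} is false in characteristic $p$. Let $G$ be the group of upper triangular $3\times3$ matrices with diagonal $(1,*,1)$, and let $Z$ be the central subgroup given by the corner entry. Taking commutators with unipotent elements shows that a normal subgroup either contains $Z$ or is contained in it. Hence $\delta(G)=4$ in every characteristic. By Lemma \ref{Special}, a non-trivial element of length $n$ in a finitely generated $\Gamma<G$ survives in some $G(\F_q)$ with $q=O(n)$. In characteristic $p$, it still survives modulo a suitable subgroup of index $p$ in $Z(\F_q)$. So $\Farb_\Gamma(n)\preceq n^3$ for all such $\Gamma$, while the optimal exponent in characteristic zero is $4$.

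\begin{ques}
What is the optimal exponent for a non-reductive group in positive characteristic?
\end{ques}

In characteristic zero we have not removed the $\epsilon$ unconditionally, and there is an arithmetic reason. Let $G$ be the group of maps $x\mapsto ax+b$ over $\overline\Q$, so that $\delta(G)=2$. Suppose that a finitely generated $\Gamma<G$, with coefficients in a number field $K$, has $\Farb_\Gamma(n)\geq cn^2$. For large $n$ the extremal element is a translation, and it survives modulo at least half of the primes of $K$ of norm at most $Cn$. Modulo each of these primes, the group of multipliers $a$ must have index at most $C^2/c$ in the multiplicative group of the residue field. Bounded index for a positive proportion of primes is a weak form of Artin's conjecture, for which we know no unconditional proof.

Finally, Theorem \ref{Optimal} concerns the worst case among subgroups with a given Zariski closure, and does not compute $\Farb_\Gamma$ for each such subgroup. In particular, we do not improve the bounds $n^{3/2-o(1)}$ and $n^3$ for free groups \cite{BT,B10}.

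%-----------------------------------------------------------
\end{document}
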